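\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\let\rho=\varrho
\let\phi=\varphi
\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\lh}{{\hat\lambda}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\allowdisplaybreaks

\title{The exact range of sharp asymptotics for the number of open paths in oriented $\rho$-percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the oriented paths of length $n$ that have density $\rho$ of open sites in a Bernoulli field. Comets, Popov and Vachkovskaia found the exponential growth rate of this number. They also found an almost sure equivalent when $d\ge3$ and $\rho$ is close to the Bernoulli parameter. We determine all the densities at which the number is equivalent to a deterministic sequence times a positive random variable. They are exactly those at which the growth rate takes its annealed value, the critical densities included. The main step holds in every dimension and uniformly in the density: divided by its mean, the number of paths equals the normalized partition function of a directed polymer, up to a polynomially small relative error and a stretched exponential remainder.
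\\[.3cm]{\bf Keywords:} $\rho$-percolation, directed polymers, weak disorder, local limit theorem.
\\[.3cm]{\bf AMS subject classifications:} 60K37, 60K35, 82B44
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Declare the sites of $\Z_+\times\Z^d$ open independently with probability $p$. The $\rho$-percolation model of Menshikov and Zuev \cite{MZ} concerns paths on which the open sites have density $\rho$. Comets, Popov and Vachkovskaia \cite{CPV} proved that the number of such oriented paths of length $n$ grows like $e^{n\alpha(\rho)+o(n)}$, and expressed $\alpha$ through the free energy of directed polymers; see also Kesten and Sidoravicius \cite{KS}. For $d\ge3$ and $\rho$ in a small neighbourhood of $p$, they obtained an equivalent of the form $Wn^{-1/2}e^{n\alpha(\rho)}$, with $W$ random \cite[Theorem 1.6]{CPV}. Later work on the counting problem treats extremal paths at the exponential order \cite{GGM,DKNPS,FJ}. To our knowledge, the range of the equivalent has not been extended.

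Here we find its exact range. An equivalent of this kind holds on the whole weak disorder interval, endpoints included. Outside this interval no deterministic normalization can produce one.

The proof in \cite{CPV} needs a bounded second moment of the polymer partition function at complex temperature. This is known to fail before the critical point is reached \cite{BS,BT}. The polymer is now much better understood in the remaining region. Junk and Lacoin \cite{JL1} proved that weak disorder persists at the critical point, and Lacoin \cite{L2} proved that the transition is of infinite order. Local limit theorems have been obtained beyond the second moment region \cite{J2} and at criticality \cite{JL2}. These concern the endpoint of the polymer, whereas counting paths requires a local limit theorem for its energy.

We prove such a theorem through an alternative that holds at every density. Either the partition function is already very small at length $n$, or at some intermediate length $m$ it remains under control in a complex disc of radius much larger than $m^{-1/2}$. In the second case, the environment says little about the energy of a piece of path of length $m$. Cutting the path into such pieces then gives the local limit theorem. The alternative comes from comparing fractional moments of nearby orders, and it does not refer to the position of the critical point.

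\subsection{Notations and results}

Fix $d\ge1$ and $p\in(0,1)$. Under $\IP$, the variables $\eta(t,x)$, $t\ge1$, $x\in\Z^d$, are independent and Bernoulli with parameter $p$. The sites with a given $t$ form a \emph{layer}. We write $\G_n$ for the $\sigma$-field of the first $n$ layers and $\theta_{t,x}$ for the shift of the environment. For a nearest neighbour path $S$ with $S_0=0$, put $H_n(S)=\sum_{t=1}^n\eta(t,S_t)$.

Let $Q_n(k)$ be the number of paths of length $n$ with $H_n=k$, and set
$$
R_n(\rho)=\sum_{k\ge n\rho}Q_n(k)\quad(\rho\ge p),\qquad
R_n(\rho)=\sum_{k\le n\rho}Q_n(k)\quad(\rho<p).
$$
With $b_{n,z}(k)=\binom nk z^k(1-z)^{n-k}$, we have $\E Q_n(k)=(2d)^nb_{n,p}(k)$. We write $M_n(k)=Q_n(k)/\E Q_n(k)$.

The partition function is $Z_n(\beta)=\sum_ke^{\beta k}Q_n(k)$. The free energy $\phi(\beta)=\lim n^{-1}\ln Z_n(\beta)$ exists a.s.\ and is deterministic \cite{CSY}. It is at most $\lh(\beta)=\ln[2d(1-p+pe^\beta)]$. The growth rate of $R_n(\rho)$ found in \cite{CPV} is $\alpha(\rho)=\inf_\beta(\phi(\beta)-\beta\rho)$. For $\rho\in(0,1)$ put
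$$
\beta(\rho)=\ln\frac{(1-p)\rho}{p(1-\rho)},\qquad
\lh^*(\rho)=\rho\beta(\rho)-\lh(\beta(\rho)),
$$
so that $\E R_n(\rho)=e^{-n\lh^*(\rho)+o(n)}$. Define
$$
\V=\{\rho\in(0,1):\phi(\beta(\rho))=\lh(\beta(\rho))\}.
$$
This is the set on which $\alpha=-\lh^*$, see \cite[Section 2.2]{CPV}.

\begin{theo}\label{th:iff}
Let $d\ge1$ and $\rho\in(0,1)$, and let $X_n$ be either $R_n(\rho)$ or $Q_n(\lfloor n\rho\rfloor)$. There is a deterministic sequence $g_n>0$ such that $X_n/g_n$ converges a.s.\ to a limit in $(0,\infty)$ if and only if $\rho\in\V$. In that case one can take $g_n=\E X_n$.
\end{theo}

To describe the limit, we parametrize the polymer by the density. Let $P$ be the law of the simple random walk. For $z\in\C$ define
$$
\zeta=\frac{\eta-p}{p(1-p)},\qquad \xi_z=1+(z-p)\zeta,\qquad
W_n(z,x)=E_P\Big[\prod_{t=1}^n\xi_z(t,S_t);\,S_n=x\Big],
$$
and $W_n(z)=\sum_xW_n(z,x)$. The weight $\xi_z$ equals $z/p$ at open sites and $(1-z)/(1-p)$ at closed ones. Hence
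\begin{equation}\label{eq:bern}
W_n(z)=\sum_{k=0}^nb_{n,z}(k)M_n(k).
\end{equation}
For $\rho\in(0,1)$, the sequence $W_n(\rho)=Z_n(\beta(\rho))e^{-n\lh(\beta(\rho))}$ is the usual positive martingale. Its limit is denoted by $W_\infty(\rho)$. Put also
$$
\gamma(z)=\frac{|z-p|^2}{p(1-p)},\qquad U_m=\sum_{t=1}^mP(S_{2t}=0).
$$

We use the following known facts. If $d\le2$, then $\V=\{p\}$ \cite{CV,L1}. If $d\ge3$, then:
\begin{itemize}
\item[(W1)] $\V$ is an interval, closed in $(0,1)$ \cite{CY}. For each $\rho\in\V$ we have $W_\infty(\rho)>0$ a.s.\ \cite{JL1}, and $\sup_n\E W_n(\rho)^q<\infty$ for some $q>1$ \cite{J1}.
\item[(W2)] $\V$ contains a neighbourhood of $\{\rho\in(0,1):\gamma(\rho)U_\infty\le1\}$. This is the strict inequality between the critical point and the second moment threshold; see \cite{BS,BT} and \cite[Theorem B]{JL1}.
\end{itemize}

\begin{theo}\label{th:weak}
Assume $d\ge3$. With probability one, the following statements hold for all $\eps>0$ and all compact sets $K\subset\V$.
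\begin{enumerate}
\item $W_n\to W_\infty$ uniformly on $K$, and $W_\infty$ is continuous and strictly positive on $\V$.
\item For every $\rho\in\V$, we have $R_n(\rho)/\E R_n(\rho)\to W_\infty(\rho)$. If $k_n/n\to\rho\in\V$ and ${\rm dist}(k_n/n,\V)\le n^{-\eps}$, then
$$
Q_n(k_n)=\frac{W_\infty(\rho)}{\sqrt{2\pi n\rho(1-\rho)}}\,
\exp\Big\{-n\lh^*\Big(\frac{k_n}n\Big)\Big\}\,(1+o(1)).
$$
\item For $n$ large, $|M_n(k)-W_n(k/n)|\le n^{-1+\eps}$ whenever $k/n\in K$.
\end{enumerate}
\end{theo}

\begin{rem}\rm
(i) For $\rho$ near $p$, the formula for $Q_n(k_n)$ is \cite[Theorem 1.6]{CPV}. The condition on the distance matters only at an endpoint of $\V$. Some condition is needed there, because $M_n(\lfloor n\rho'\rfloor)\to0$ for every fixed $\rho'\notin\V$.

(ii) For the partition function alone, convergence in $L^q$ within polynomial windows beyond the critical point is due to Lacoin \cite{L2}. Analogues of statements 1 and 2 for branching random walks, in the open weak disorder region, go back to Biggins \cite{Big}.
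\end{rem}

Our last result has no restriction on the dimension or on the strength of the disorder.

\begin{theo}\label{th:all}
Let $d\ge1$ and let $K\subset(0,1)$ be compact. There is $c>0$ such that, a.s., for all large $n$ and all $k$ with $\rho=k/n\in K$,
$$
\Big|\frac{Q_n(k)}{\E Q_n(k)}-W_n(\rho)\Big|+\Big|\frac{R_n(\rho)}{\E R_n(\rho)}-W_n(\rho)\Big|
\le n^{-c}\,W_n(\rho)+e^{-n^c}.
$$
\end{theo}

\begin{rem}\rm
(i) Theorem \ref{th:all} gives an equivalent whenever $W_n(\rho)\gg e^{-n^c}$. It therefore covers the whole crossover from weak to strong disorder, although the scale of this crossover is unknown for $d\ge3$. For $d=1$ and $d=2$, it transfers the limit laws of \cite{AKQ} and \cite{CSZ} to the number of paths, when $k-np$ is of order $n^{3/4}$ and $n/\sqrt{\ln n}$ respectively.

(ii) We make no attempt to optimize $c$. For fixed $\rho\notin\V$ we do not identify the subexponential correction to $e^{n\alpha(\rho)}$. Nor do we settle the conjecture of \cite{CPV} that $\phi$ is differentiable.
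\end{rem}

Below, $c$ and $C$ are positive constants whose values may change from line to line. They may depend on $d,p,K,\eps$, but not on $\rho\in K$. The same holds for the deterministic thresholds implicit in ``$n$ large''. We set $L=1/\min(p,1-p)$, so that $|\zeta|\le L$ and $0\le\xi_\rho\le L$. We often drop $\rho$ and write $W_n$ and $W_n(\cdot,x)$ at a fixed density.

\section{Sharp asymptotics at all densities}

\subsection{Proof of Theorem \ref{th:all}}

The law of $H_n$ under the polymer measure at inverse temperature $\beta(\rho)$ is
$$
\nu_n(k)=b_{n,\rho}(k)M_n(k)/W_n(\rho).
$$
Let $\Delta_n=\max_k|\nu_n(k)-b_{n,\rho}(k)|$. The theorem rests on the following local limit theorem.

\begin{prop}\label{pr:llt}
For every compact $K\subset(0,1)$ there is $c>0$ such that, for $n$ large and $\rho\in K$,
$$
\IP\big(W_n\Delta_n>n^{-1/2-c}\,W_n+e^{-n^c}\big)\le e^{-n^c}.
$$
\end{prop}

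We deduce the theorem first.

\medskip\noindent{\it Proof of Theorem \ref{th:all}.}
Keep the constant $c$ of the proposition. By the Borel--Cantelli lemma, a.s.\ for large $n$, we have $W_n\Delta_n\le n^{-1/2-c}W_n+e^{-n^c}$ at every $\rho=k/n\in K$. Suppose $\rho\ge p$, the other case being symmetric. Write $b=b_{n,\rho}$ and $w_j=e^{-\beta(\rho)j}$. Then
$$
M_n(k)=W_n\frac{\nu_n(k)}{b(k)},\qquad
\frac{R_n(\rho)}{\E R_n(\rho)}=W_n\frac{\sum_{j\ge0}w_j\nu_n(k+j)}{\sum_{j\ge0}w_jb(k+j)},
$$
and $b(k+j)\ge C^{-1}n^{-1/2}$ for $0\le j\le\sqrt n$. Both quantities are at most $C\sqrt n\,W_n$. This settles the case $W_n\le e^{-n^c/2}$.

Otherwise $\Delta_n\le2n^{-1/2-c}$, which gives the claim for $M_n(k)$. Chebyshev's inequality for $b$, with $J=n^{1/2+c/3}$, gives
$$
\|\nu_n-b\|_1=2\sum_i(b(i)-\nu_n(i))^+\le2(2J+1)\Delta_n+2n/J^2\le Cn^{-2c/3}.
$$
Let $\Sigma=\sum_{0\le j\le\sqrt n}w_j$. Since $w_j$ is nonincreasing, $w_j\le\Sigma/\sqrt n$ for $j>\sqrt n$. So the two sums in the formula for $R_n$ differ by at most $\Sigma(\Delta_n+n^{-1/2}\|\nu_n-b\|_1)$. The denominator is at least $C^{-1}n^{-1/2}\Sigma$. The theorem follows, with a smaller $c$.
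\qed

\subsection{Proof of Proposition \ref{pr:llt}}

Put $\Psi_m(z)=\sum_x\E|W_m(z,x)|$, which equals $1$ on $[0,1]$. We say that $\rho$ is \emph{$(m,\delta)$-regular} if
$$
\Psi_m(z)\le m^{d+1}\qquad\text{for all complex $z$ with }|z-\rho|\le\delta .
$$
The next statement is the alternative described in the introduction. Its proof occupies Section \ref{sec:reg}.

\begin{prop}\label{pr:alt}
For every compact $K\subset(0,1)$ there is $c>0$ such that, for $n$ large, each $\rho\in K$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] $\E W_n(\rho)^{1/2}\le2^{-\lfloor n^{1/4}\rfloor}$;
\item[(b)] $\rho$ is $(m,m^{-1/3})$-regular for some integer $m\in[n^c,n^{1/10}]$.
\end{itemize}
\end{prop}

The polynomial bound in the definition of regularity improves to a constant on a slightly smaller disc.

\begin{lmm}\label{lm:bern}
If $m\ge2$, $\rho$ is $(m,\delta)$-regular and $[\rho-\delta,\rho+\delta]\subset[0,1]$, then $\Psi_m(z)\le7$ for $|z-\rho|\le c\delta/\ln m$.
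\end{lmm}

\noindent{\it Proof:}
Let $j=\lceil(d+1)\log_2m\rceil$ and fix $z_0$ with $|z_0-\rho|\le\delta/(2j)$. Choose random variables $e_x$ of modulus one such that $f(z)=\sum_x\E[e_xW_m(z,x)]$ satisfies $f(z_0)=\Psi_m(z_0)$. Note that $|f|\le\Psi_m$ everywhere.

By Cauchy's estimates, the Taylor polynomial $f_j$ of degree $j$ of $f$ at $\rho$ satisfies $|f-f_j|\le m^{d+1}2^{-j}\le1$ for $|z-\rho|\le\delta/2$. Thus $|f_j|\le2$ on $[\rho-\delta/2,\rho+\delta/2]$. By Bernstein's lemma, a polynomial of degree $j$ bounded by $1$ on $[-1,1]$ is bounded at $w\in\C$ by $(|w|+\sqrt{1+|w|^2})^j\le e^{j|w|}$. Therefore $|f(z_0)|\le2e+1$.
\qed

We shall use the size-biased law in its spine representation \cite{Bir}. Under $\tP$, the path $S$ is a simple random walk. Given $S$, the environment is independent Bernoulli, with parameter $\rho$ on the graph of $S$ and $p$ elsewhere. From now on $\eta$ stands for the first $n$ layers. Its law under $\tP$ has density $W_n$ with respect to $\IP$. Moreover $H_n$ has law $b_{n,\rho}$, and its conditional law given $\eta$ is $\nu_n$.

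Cut the time interval into $N=\lfloor n/m\rfloor$ blocks of length $m$ and a remainder. Let $\F=\sigma(\eta,S_m,S_{2m},\dots,S_{Nm})$. Given $\F$, the contributions $H^{(j)}$ of the blocks to $H_n$, and that of the remainder, are independent. For $j\le N$, the conditional law of $H^{(j)}$ depends only on the displacement of $S$ in block $j$ and on the layers of that block seen from $S_{(j-1)m}$. These $N$ random laws are therefore i.i.d.\ under $\tP$.

Write $\hat\nu_n(u)=\tE[e^{iu(H_n-n\rho)}\mid\eta]$. As in \cite[Lemma 3.3]{CPV}, conditioning on the even times controls the large frequencies:
\begin{equation}\label{eq:aper}
\tE|\hat\nu_n(u)|\le e^{-cnu^2},\qquad |u|\le\pi,\quad n\ge2 .
\end{equation}
Indeed, take $m=2$ and let $e$ be a neighbour of the origin. The event $\{S_2=0,\ \eta(1,e)\ne\eta(1,-e)\}$ has $\tP$-probability at least $c$. On it, the conditional law of $H^{(1)}$ is carried by two consecutive integers and gives each of them mass at least $c$. So the modulus of its characteristic function has mean at most $1-cu^2$. Multiplying over the blocks gives (\ref{eq:aper}).

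\medskip\noindent{\it Proof of Proposition \ref{pr:llt}.}
In case (a) of Proposition \ref{pr:alt}, use $\Delta_n\le1$ and Markov's inequality. In case (b), use blocks of the length $m$ given there. Put $\sigma^2=\rho(1-\rho)$ and
$$
T_j=\tE[H^{(j)}\mid\F]-m\rho,\qquad V_j={\rm Var}_{\tP}(H^{(j)}\mid\F).
$$
Then $|T_j|\le m$, $0\le V_j\le m^2$, $\tE T_j=0$ and $\tE V_j=m\sigma^2-\tE T_j^2$.

Differentiating the product of the weights in $\rho$ shows that $T_1=\sigma^2W_m'(\rho,S_m)/W_m(\rho,S_m)$. By Lemma \ref{lm:bern} and Cauchy's formula,
$$
\tE|T_1|=\sigma^2\sum_x\E|W'_m(\rho,x)|\le Cm^{1/3}\ln m .
$$
Also $\tE T_1^4\le\tE(H_m-m\rho)^4\le m^2$. H\"older's inequality now gives, for $n$ large,
$$
\tE T_1^2\le(\tE|T_1|)^{2/3}(\tE T_1^4)^{1/3}\le m^{9/10}.
$$

Let $B$ be the event that one of the inequalities
$$
\Big|\sum_{j\le N}T_j\Big|\le\sqrt n\,m^{-1/30},\qquad
\Big|\sum_{j\le N}V_j-n\sigma^2\Big|\le3nm^{-1/10}
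$$
fails. Recall that $m\le n^{1/10}$. Bernstein's inequality for the first sum and Hoeffding's inequality for the second yield
$$
\tP(B)\le2\exp\{-m^{1/30}/3\}+2\exp\{-2nm^{-16/5}\}.
$$
Let $u_0=n^{-1/2}m^{1/100}$. For $|u|\le u_0$, we expand the logarithm of the conditional characteristic function of each block. Outside $B$ we obtain
\begin{align*}
\tE[e^{iu(H_n-n\rho)}\mid\F]
&=\exp\Big\{iu\sum_jT_j-\frac{u^2}2\sum_jV_j+O(Nm^3u_0^3+mu_0)\Big\}\\
&=\exp\{-n\sigma^2u^2/2+O(m^{-1/50})\}.
\end{align*}
The characteristic function $\hat b=\tE\hat\nu_n$ of the centred binomial law has the same expansion. Averaging given $\eta$, we get
$$
|\hat\nu_n(u)-\hat b(u)|\le Cm^{-1/50}+2\tP(B\mid\eta),\qquad|u|\le u_0 .
$$
Fourier inversion then gives $\Delta_n\le Cn^{-1/2}m^{-1/100}+{\mathcal E}$, where
$$
{\mathcal E}=\tP(B\mid\eta)+\int_{u_0<|u|\le\pi}\big(|\hat\nu_n(u)|+|\hat b(u)|\big)\,du .
$$
By (\ref{eq:aper}), $\E[W_n{\mathcal E}]=\tE{\mathcal E}\le C\exp\{-cm^{1/50}\}$. Since $m\ge n^c$, Markov's inequality concludes the proof.
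\qed

\section{Regularity of the partition function}\label{sec:reg}

\subsection{Fractional moments}

Fix $\rho\in(0,1)$ and define
$$
a_t(q)=\sum_x\E W_t(\rho,x)^q,\qquad
G_m(q)=\sum_{t=0}^ma_t(q),\qquad
\ell(q)=\inf\{t\ge1:a_t(q)\ge2\},
$$
with $\inf\emptyset=\infty$. Decomposing according to $S_t$ shows that $a_{t+s}(q)\ge a_t(q)a_s(q)$ for $q\ge1$, and that the reverse inequality holds for $q\le1$. All constants in this subsection are uniform in $\rho\in(0,1)$.

The first lemma turns growth of a moment into a lower bound on a tail. Stopping arguments of this type are used in \cite{J1,JL1}.

\begin{lmm}\label{lm:tail}
If $1<r\le2$, $A\ge2$ and $s\ge6\ell(r)\ln A$, then
$$
\IP\Big(\max_{t\le s}W_t\ge A\Big)\ge\tfrac12(LA)^{-r}.
$$
\end{lmm}

\noindent{\it Proof:}
Let $\tau=\inf\{t:W_t\ge A\}$ and $B=\max_{t\le s}\E W_t^r$. We have $W_\tau\le LA$. On $\{\tau\le t\}$, write $W_t=\sum_xW_\tau(\rho,x)\theta_{\tau,x}W_{t-\tau}$. Jensen's inequality gives $\E[W_t^r\mid\G_\tau]\le W_\tau^rB$ for $t\le s$. Hence
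$$
B\le A^r+\IP(\tau\le s)(LA)^rB .
$$
If the claim failed, we would have $B\le2A^r\le A^3$. But with $j=\lfloor s/\ell(r)\rfloor>3\log_2A$, supermultiplicativity gives $B\ge a_{j\ell(r)}(r)\ge2^j>A^3$.
\qed

Set $q_0=1+1/(6d+6)$. The next lemma is a finite-size form of the change of measure argument of \cite{JL1}, combined with the criterion of \cite{CV}.

\begin{lmm}\label{lm:small}
For $n$ large, $\ell(q_0)\le n^{1/10}$ implies $\E W_n^{1/2}\le2^{-\lfloor n^{1/4}\rfloor}$.
\end{lmm}

\noindent{\it Proof:}
Take $s=\lfloor n^{1/4}\rfloor$, $N=s^3$ and $A=N^{2d+2}$, so that $A^{q_0-1}=s$. Let $\tau$ be as above. Lemma \ref{lm:tail} gives
$$
\tP(\tau\le s)=\E[W_\tau;\tau\le s]\ge A\,\IP(\tau\le s)\ge\frac1{2L^2s}.
$$
Let $E$ be the event that $\theta_{t,x}\tau\le s$ for some $t\in\{0,s,\dots,N-s\}$ and $\|x\|_\infty\le N$. By Doob's inequality, $\IP(E)\le N(2N+1)^d/A$. Under $\tP$, the $s^2$ trials at the points $(t,S_t)$ are independent, so $\tP(E^c)\le e^{-s/(2L^2)}$. By the Cauchy--Schwarz inequality,
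$$
a_N(1/2)\le(2N+1)^{d/2}\,\E W_N^{1/2}\le(2N+1)^{d/2}\big(\IP(E)^{1/2}+\tP(E^c)^{1/2}\big).
$$
This is at most $1/2$ for $n$ large. With $j=\lfloor n/N\rfloor\ge s$, we conclude that $\E W_n^{1/2}\le\E W_{jN}^{1/2}\le a_{jN}(1/2)\le2^{-j}$.
\qed

We come to the central estimate. Suppose that the moment of order $r$ grows early, while the moment of a slightly smaller order $q$ does not. Each point at which the partition function exceeds a given level offers a fresh chance of a large amplification, with tail exponent $r$. If there were many such points, one of these amplifications would contradict the bound of order $q$.

\begin{lmm}\label{lm:gap}
Let $\eps>0$ and $1+\eps<q<r\le2$, with $r-q\le\eps$. For $m$ large, if $\ell(q)>m^2$ and $\ell(r)\le h\le\sqrt m$, then
$$
G_m(q-\eps)\le C(h\ln m)^{3d+2}\,m^{2(d+1)\eps}.
$$
\end{lmm}

\noindent{\it Proof:}
Let $Y_t=\max\{W_u(\rho,x):0\le u\le t,\ x\in\Z^d\}\ge1$. Put
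$$
\Lambda=(2m+1)^{d+1},\qquad s=\lceil6h\ln\Lambda\rceil\le m,\qquad D=2s+1 .
$$

{\it Upper tail.} Restart the polymer at the first point where the level $v$ is reached. This gives $\IP(Y_{t+t'}\ge vv')\ge\IP(Y_t\ge v)\IP(Y_{t'}\ge v')$. With $j=\lfloor m/2\rfloor$, the assumption $\ell(q)>m^2$ yields
$$
\IP(Y_{2m}\ge v)^j\le\IP(Y_{2mj}\ge v^j)\le2(m^2+1)v^{-jq}.
$$
So, for $m$ large,
\begin{equation}\label{eq:up}
\IP(Y_{2m}\ge v)\le2v^{-q}\qquad\text{for all }v>0 .
\end{equation}

{\it Lower tail.} For an integer $j\in[1,\Lambda]$, let $A_j=(j/2)^{1/r}/L$ and $B_j=A_j/D^d$. Then
\begin{equation}\label{eq:low}
\pi_j:=\IP(Y_s\ge B_j)\ge1/j .
\end{equation}
If $A_j\ge2$, this follows from Lemma \ref{lm:tail}, since $\max_{t\le s}W_t\le D^dY_s$. If $A_j<2$, then $B_j\le1$ and $\pi_j=1$.

{\it Counting.} Split the points $(t,x)$ with $1\le t\le m$ and $\|x\|_\infty\le m$ into $D^{d+1}$ classes, according to their coordinates modulo $D$. Fix $v>0$, an integer $j\in[1,\Lambda]$ and a class. List the points $(t_i,x_i)$ of this class in order of nondecreasing time, and set
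$$
I_i=\{W_{t_i}(\rho,x_i)\ge v\},\qquad J_i=\{\theta_{t_i,x_i}Y_s\ge B_j\}.
$$
Let ${\mathcal N}$ be the number of events $I_i$ that occur, and let $E=\bigcup_i(I_i\cap J_i)$. On $E$ we have $Y_{2m}\ge vB_j$.

The event $J_i$ depends only on the box $(t_i,t_i+s]\times(x_i+[-s,s]^d)$, and these boxes are disjoint. Thus $J_i$ is independent of the family formed by the $I_l$, $l\le i$, and the $J_l$, $l<i$. Decomposing $E$ according to the first index at which it occurs, we find
$$
\IP(E)=\pi_j\sum_i\IP\Big(I_i\setminus\bigcup_{l<i}(I_l\cap J_l)\Big)
\ge\pi_j\,\E[{\mathcal N};E^c]\ge\IP({\mathcal N}\ge j,\,E^c),
$$
where the last step uses (\ref{eq:low}). Together with (\ref{eq:up}), this gives
$$
\IP({\mathcal N}\ge j)\le2\IP(E)\le4(vB_j)^{-q}\le CD^{2d}v^{-q}j^{-q/r}.
$$
Now sum over $j$ and over the classes. Since $\sum_{j\le\Lambda}j^{-q/r}\le\Lambda^\eps(1+\ln\Lambda)\le\Lambda^\eps D$, we get
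$$
\sum_{t=1}^m\sum_x\IP(W_t(\rho,x)\ge v)\le CD^{3d+2}\Lambda^\eps v^{-q}.
$$
The left side is also at most $\Lambda$. Integrate it against $(q-\eps)v^{q-\eps-1}dv$, using the bound $\Lambda$ for $v\le1/\Lambda$ and the last display for $v>1/\Lambda$. The result is $G_m(q-\eps)\le2+CD^{3d+2}\Lambda^{2\eps}$.
\qed

\subsection{Complex densities}

For real perturbations of the temperature, Lacoin \cite{L2} bounds moments by a renewal expansion in the quantities $a_t(q)$. We obtain a complex version by placing the whole perturbation on a sparse random set of layers.

\begin{lmm}\label{lm:thin}
Let $1<q\le2$ and let $m$ be large. If $G=G_m(q)\le m$, then $\rho$ is $(m,\delta)$-regular with $\delta=1/(48L^2G)$.
\end{lmm}

\noindent{\it Proof:}
For complex $a,b$ we have
$$
|a+b|^q\le|a|^q+q|a|^{q-2}\,{\rm Re}(\bar ab)+6|b|^q,
$$
the middle term being zero if $a=0$. For $|b|\le|a|$ this follows from the concavity of $y\mapsto y^{q/2}$, and for $|b|>|a|$ from the triangle inequality. By induction on the number of variables, independent centred complex variables $X_i$ and complex coefficients $c_A$ satisfy
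\begin{equation}\label{eq:chaos}
\E\Big|\sum_Ac_A\prod_{i\in A}X_i\Big|^q\le\sum_A|c_A|^q\prod_{i\in A}6\,\E|X_i|^q .
\end{equation}

Let $|z-\rho|\le\delta$ and put $w=\rho-p+(z-\rho)/\delta$, so that $|w|\le2$. Mark each layer independently with probability $\delta$. Let $W^\circ(x)$ be the partition function from $(0,0)$ to $(m,x)$ with weights $1+w\zeta$ on the marked layers and $\xi_\rho$ on the others. Averaged over the marks, each weight becomes $\xi_z$. A path meets each layer once, so $W_m(z,x)$ is the average of $W^\circ(x)$ over the marks.

Expanding the weights of the marked layers gives
$$
W^\circ(x)=\sum_{j\ge0}\ \sum_{(t_i,x_i)_{1\le i\le j}}\ \prod_{i=1}^jw\zeta(t_i,x_i)\ \prod_{i=0}^j\overline W_i .
$$
Here $t_1<\dots<t_j$ are marked times, $(t_0,x_0)=(0,0)$ and $(t_{j+1},x_{j+1})=(m,x)$. The factor $\overline W_i$ is the conditional expectation of $\theta_{t_i,x_i}W_{t_{i+1}-t_i}(\rho,x_{i+1}-x_i)$ given the unmarked layers. For fixed marks, these factors are independent.

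Apply (\ref{eq:chaos}) conditionally on the unmarked layers, noting that $6\E|w\zeta|^q\le24L^2$. Then apply Jensen's inequality to each $\overline W_i$ and to the average over the marks. We obtain
$$
\sum_x\E|W_m(z,x)|^q\le\sum_{j\ge0}(24L^2\delta)^j\sum_{0<t_1<\dots<t_j\le m}\ \prod_{i=0}^ja_{t_{i+1}-t_i}(q)
\le\sum_{j\ge0}(24L^2\delta)^jG^{j+1}=2G .
$$
Since $y\le1+y^q$, it follows that $\Psi_m(z)\le(2m+1)^d+2m\le m^{d+1}$.
\qed

We also need the second moment. If ${\mathcal C}_m$ counts the meetings of two independent walks at times $1,\dots,m$, then
$$
\E|W_m(z)|^2=E_{P^{\otimes2}}(1+\gamma(z))^{{\mathcal C}_m}
=\sum_{j\ge0}\gamma(z)^j\sum_{0=t_0<\dots<t_j\le m}\ \prod_{i=1}^jP(S_{2(t_i-t_{i-1})}=0).
$$
The sum $\sum_x\E|W_m(z,x)|^2$ is the same expectation restricted to walks that meet at time $m$. Therefore, when $\gamma(z)U_m<1$,
\begin{equation}\label{eq:L2up}
\E|W_m(z)|^2\le\frac1{1-\gamma(z)U_m},\qquad
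\Psi_m(z)\le(2m+1)^d+\frac1{1-\gamma(z)U_m}.
\end{equation}
In the other direction, $(\gamma(\rho)U_s)^s\le\E W_{s^2}(\rho)^2\le(2s^2+1)^da_{s^2}(2)$. Hence, uniformly in $\rho$ as $s\to\infty$,
\begin{equation}\label{eq:L2low}
\ell(2)>s^2\quad\Longrightarrow\quad\gamma(\rho)U_s\le1+o(1).
\end{equation}

Finally, let $\Gamma_s$, $0\le s\le1$, be the Markov operator that resamples each site independently with probability $1-s$. It multiplies a product of $j$ distinct variables $\zeta$ by $s^j$. So
\begin{equation}\label{eq:noise}
\Gamma_sW_t(\rho_1,x)=W_t(p+s(\rho_1-p),x).
\end{equation}
Since $\Gamma_s$ is a contraction on $L^q$, the quantity $G_m(q)$ is nondecreasing in $\rho\in[p,1)$ for $q\ge1$.

\begin{lmm}\label{lm:V}
Let $d\ge3$, let $K\subset\V$ be compact and let $\eps>0$. For $m$ large, every $\rho\in K$ is $(m,m^{-\eps})$-regular.
\end{lmm}

\noindent{\it Proof:}
Exchanging open and closed sites if necessary, we may take $K=[p,\rho_1]$. We may also assume $\eps<1$. If $\gamma(\rho_1)U_\infty<1$, the claim follows from (\ref{eq:L2up}). Otherwise, (W2) allows us to increase $\rho_1$ within $\V$ so that $\gamma(\rho_1)U_\infty>1$.

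At the density $\rho_1$ we have $\ell(2)<\infty$ by (\ref{eq:L2low}). We also have $\ell(q_0)=\infty$, since otherwise Lemma \ref{lm:small} would contradict $W_\infty(\rho_1)>0$. Subdivide $[q_0,2]$ with mesh at most $\eps'=\eps/(8d+8)$. Two consecutive points $q<r$ of the subdivision satisfy $\ell(q)=\infty$ and $\ell(r)<\infty$. Lemma \ref{lm:gap} gives $G_m(q-\eps')\le m^{\eps/2}$ for $m$ large. By monotonicity this holds on all of $K$, and Lemma \ref{lm:thin} applies.
\qed

\subsection{Proof of Proposition \ref{pr:alt}}

Let $\eps=1/(32(d+1))$. Fix a subdivision $q_0<q_1<\dots<q_J=2$ with mesh at most $\eps$, and put $n_i=n^{\eps^i/10}$. There are three cases.

\begin{enumerate}
\item $\ell(q_0)\le n_0$. Then (a) holds by Lemma \ref{lm:small}.

\item For some $i$ we have $\ell(q_i)>n_i$ and $\ell(q_{i+1})\le n_{i+1}=n_i^\eps$. Apply Lemma \ref{lm:gap} with $m=\lfloor\sqrt{n_i}\rfloor$ and $h=n_i^\eps$. For $n$ large it gives
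$$
G_m(q_i-\eps)\le C(\ln m)^{3d+2}m^{(8d+6)\eps}\le m^{1/4}.
$$
Then (b) holds by Lemma \ref{lm:thin}.

\item Neither of the above occurs, so that $\ell(2)>n_J$. With $s=\lfloor\sqrt{n_J}\rfloor$, (\ref{eq:L2low}) gives $\gamma(\rho)U_s\le1+o(1)$.

If $d\ge3$, then by (W2), for $n$ large, $\rho$ lies in a fixed compact subset of $\V$. Lemma \ref{lm:V} gives (b) with $m=\lfloor n^{1/10}\rfloor$.

If $d\le2$, take $m=\lfloor s^{1/10}\rfloor$. We have $U_m\sim C\sqrt m$ for $d=1$ and $U_m\sim C\ln m$ for $d=2$. In both cases $U_m/U_s\le1/10+o(1)$. For $|z-\rho|\le m^{-1/3}$ and $n$ large, it follows that
$$
\gamma(z)U_m\le2\gamma(\rho)U_m+Cm^{-2/3}U_m\le1/2 .
$$
Then (b) follows from (\ref{eq:L2up}). \qed
\end{enumerate}

\section{The range of the equivalent}

\subsection{Proof of Theorem \ref{th:weak}}

It suffices to treat countably many pairs $(K,\eps)$. By symmetry we may take $K=[p,\rho_1]$ with $\rho_1\in\V$, and we may assume $\eps<1/2$.

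\medskip\noindent{\it Statement 1.}
The operators $\Gamma_{e^{-t}}$ form a symmetric Markov semigroup. Stein's maximal theorem \cite[Chapter III]{St} therefore gives $\|\sup_s|\Gamma_sf|\,\|_q\le C_q\|f\|_q$ for $q>1$. Choose $q$ as in (W1) for the density $\rho_1$. The variable $\sup_K|W_{n'}-W_n|$ is a submartingale in $n'\ge n$. By Doob's inequality and (\ref{eq:noise}),
$$
\Big\|\sup_{n'\ge n}\sup_K|W_{n'}-W_n|\Big\|_q\le C\sup_{n'\ge n}\|W_{n'}(\rho_1)-W_n(\rho_1)\|_q\longrightarrow0 .
$$
So $W_n$ converges a.s.\ uniformly on $K$, and the limit is continuous.

For each $t$ we have $W_\infty(\rho)=\sum_xW_t(\rho,x)\theta_{t,x}W_\infty(\rho)$, and the coefficients are positive at all reachable $x$. Hence, for a compact interval $I\subset\V$, the event $\{\min_IW_\infty>0\}$ is independent of every $\G_t$. Its probability is therefore $0$ or $1$. By (W1) and continuity, this probability is positive when $I$ is a small enough neighbourhood in $\V$ of any given point. Countably many such intervals cover $\V$, which proves statement 1.

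\medskip\noindent{\it A bound on the derivatives.}
Write $K(\delta)$ for the closed complex $\delta$-neighbourhood of $K$. We claim that a.s., for $n$ large,
\begin{equation}\label{eq:der}
|W_n|+|W_n'|+|W_n''|\le n^{\eps/2}\qquad\text{on }K(n^{-\eps}).
\end{equation}
Let $N$ be a large power of $2$ and put $\delta=N^{-\eps/10}$. By Lemmas \ref{lm:V} and \ref{lm:bern}, $\E|W_N(z)|\le7$ on $K(3\delta)$. The mean value inequality gives
$$
\E\sup_{K(2\delta)}|W_N|\le\frac1{\pi\delta^2}\int_{K(3\delta)}\E|W_N|\le\frac C\delta .
$$
By Doob's inequality, $\max_{n\le N}\sup_{K(2\delta)}|W_n|\le\delta^{-2}$ outside an event of probability at most $C\delta$. These probabilities are summable over the powers of $2$. Cauchy's estimates on $K(\delta)$ then give (\ref{eq:der}) for $N/2<n\le N$.

\medskip\noindent{\it Statement 2.}
Let $\rho_n$ be the point of $\V$ nearest to $k_n/n$. These points tend to $\rho$ and stay in a compact subset of $\V$. By (\ref{eq:der}), $|W_n(k_n/n)-W_n(\rho_n)|\le n^{-\eps/2}$. Statement 1 then gives $W_n(k_n/n)\to W_\infty(\rho)>0$. The formula for $Q_n(k_n)$ follows from Theorem \ref{th:all} and Stirling's formula for $\E Q_n(k_n)$.

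For $R_n$, note that $R_n(\rho)=R_n(k_n/n)$, with $k_n=\lceil n\rho\rceil$ if $\rho\ge p$ and $k_n=\lfloor n\rho\rfloor$ otherwise. The same argument applies.

\medskip\noindent{\it Statement 3.}
Let $\rho=k/n\in K$. Put $\kappa(u)=1-\rho+\rho e^{iu}$ and $z(u)=\rho e^{iu}/\kappa(u)$. By (\ref{eq:bern}),
$$
\kappa(u)^nW_n(z(u))=\sum_jb_{n,\rho}(j)M_n(j)e^{iju}.
$$
The $k$-th Fourier coefficients of $\kappa^n$ and $\kappa^nz$ are $b_{n,\rho}(k)$ and $\rho\,b_{n,\rho}(k)$ respectively. Consequently,
$$
b_{n,\rho}(k)\big(M_n(k)-W_n(\rho)\big)=\frac1{2\pi}\int_{-\pi}^\pi\kappa^n\big[W_n(z)-W_n(\rho)-W_n'(\rho)(z-\rho)\big]e^{-iku}\,du .
$$
We have $|\kappa(u)|\le e^{-cu^2}$. For $|u|\le n^{-1/2}\ln n$ we also have $|z(u)-\rho|\le C|u|$, so the bracket is at most $Cn^{\eps/2}u^2$ by (\ref{eq:der}). These values of $u$ contribute at most $Cn^{\eps/2-3/2}$.

For the other values of $u$, (\ref{eq:aper}) gives
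$$
\E|\kappa^nW_n(z)|=\E[W_n(\rho)|\hat\nu_n(u)|]\le e^{-c(\ln n)^2}.
$$
By the Borel--Cantelli lemma, this term contributes at most $n^{-2}$, for all large $n$ and all $k$ with $k/n\in K$. The two remaining terms are at most $Cn^{\eps/2}|\kappa|^{n-1}$, which is negligible. Dividing by $b_{n,\rho}(k)\ge cn^{-1/2}$ completes the proof.
\qed

\subsection{Proof of Theorem \ref{th:iff}}

Suppose first that $\rho\in\V$. For $d\ge3$, Theorem \ref{th:weak} gives $X_n/\E X_n\to W_\infty(\rho)\in(0,\infty)$. For $d\le2$ we have $\rho=p$. If $|k-np|\le1$, then (\ref{eq:L2up}) gives $\E|W_n(k/n)-1|^2\le Cn^{-3/2}$. The Borel--Cantelli lemma and Theorem \ref{th:all} show that $X_n/\E X_n\to1$ a.s.

Conversely, suppose that $X_n/g_n$ converges a.s.\ to a limit in $(0,\infty)$. Fix $m$ large, and put
$$
F_n=\E[X_{n+m}\mid\G_n],\qquad f_m=\min\{\E Q_m(j):|j-m\rho|\le1\}.
$$
Any prescribed values of the environment on the last $m$ sites of a path have probability at least $L^{-m}$. Hence $X_{n+m}\le L^mF_n$. Extending each path counted by $X_n$ by $m$ steps shows that $F_n\ge f_mX_n$.

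Let $X_n^*=2X_ng_{n+m}/g_n$, which is $\G_n$-measurable. By assumption, $\IP(X_{n+m}>X_n^*)\to0$ and $\IP(X_n>0)\to1$. So for $n$ large, with positive probability, we have both $X_n>0$ and $\IP(X_{n+m}>X_n^*\mid\G_n)\le L^{-m}/2$. On this event $F_n\le X_n^*+F_n/2$, and thus
$$
f_mX_n\le F_n\le4X_ng_{n+m}/g_n .
$$
It follows that $g_{n+m}\ge f_mg_n/4$ for all large $n$. Letting $n\to\infty$ and then $m\to\infty$, and writing $\beta=\beta(\rho)$, we get
$$
\liminf_{n\to\infty}\frac1n\ln g_n\ge\lim_{m\to\infty}\frac1m\ln f_m=\lh(\beta)-\beta\rho .
$$
On the other hand $X_n\le e^{|\beta|}e^{-n\beta\rho}Z_n(\beta)$, so the left side is at most $\phi(\beta)-\beta\rho$. Hence $\phi(\beta)=\lh(\beta)$, that is, $\rho\in\V$.
\qed

\end{document}
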